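\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\WF}{WF}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resonant $1$-forms at zero]{Resonant $1$-forms at zero for Anosov flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceki\'c and Paternain determined the resonant $1$-forms at zero of a transitive Anosov flow on a $3$-manifold in terms of the winding cycles and the helicity of its two SRB measures. We give a short proof of their theorem. It rests on one normal form: a $1$-form with the appropriate wavefront set is cohomologous to exactly one form whose contraction with the generator is constant. Only the resolvent on functions is needed, and generalised resonant states do not appear. The same argument gives the geometric multiplicity on $\ker\iota_X$ for non-transitive flows.
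\end{abstract}

\maketitle

\section{Introduction}

An Anosov vector field $X$ has a discrete spectrum of Pollicott--Ruelle resonances, whose eigenvectors are distributions singular only in the directions conormal to the weak unstable bundle. On differential forms, the eigenvectors at zero reflect the topology of the manifold, and they enter the study of the Ruelle zeta function at the origin. In dimension three the delicate case is that of $1$-forms. Those annihilating $X$ were counted by Dyatlov--Zworski \cite{DZ17} for contact flows, and by Ceki\'c--Paternain for volume preserving flows \cite{CP20} and then for all transitive flows \cite{CP25}. The aim of this note is to simplify the proof of the last result.

\subsection{Multiplicities of resonant $1$-forms}

Let $\M$ be a closed connected oriented $3$-manifold, and let $X$ generate a smooth Anosov flow $\varphi_t$ with splitting $T\M=\mathbb{R}X\oplus E_s\oplus E_u$. Let $E_u^*$ and $E_s^*$ be the annihilators of $\mathbb{R}X\oplus E_u$ and $\mathbb{R}X\oplus E_s$. We write $\D^k_+$ (resp. $\D^k_-$) for the space of complex distributional $k$-forms with wavefront set in $E_u^*$ (resp. $E_s^*$). The spaces of \emph{resonant $1$-forms at zero} are
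\[
\Res^1:=\{u\in\D^1_+\mid \Lie_Xu=0\},\qquad \Res^1_0:=\Res^1\cap\ker\iota_X.
\]

Suppose that the flow is transitive, and let $\Omega^+$ and $\Omega^-$ be the Sinai--Ruelle--Bowen (SRB) measures of $X$ and $-X$. Viewed as $3$-forms of total mass one, they satisfy $\Omega^\pm\in\D^3_\pm$. The $2$-forms $\omega^\pm:=\iota_X\Omega^\pm$ are non-zero, and they are closed because $\Omega^\pm$ are invariant. Their classes $[\omega^\pm]\in H^2(\M)$ are dual to the \emph{winding cycles}. When both classes vanish, we have $\omega^\pm=d\tau^\pm$ with $\tau^\pm\in\D^1_\pm$, and the \emph{helicity} is
\begin{equation}\label{eq:helicity}
\Hel(X):=\int_\M\tau^+(X)\,\Omega^-=\int_\M\tau^-(X)\,\Omega^+.
\end{equation}
These definitions are justified in \S\ref{ssec:forms} and \S\ref{ssec:normal}.

\begin{theorem}[{Ceki\'c--Paternain \cite[Theorem 1.1]{CP25}}]\label{thm:main}
For a transitive Anosov flow on $\M$, the map $u\mapsto[u]$ is an isomorphism from $\Res^1\cap\ker d$ onto $H^1(\M)$. With $b_1=\dim H^1(\M)$, the resonant spaces are as follows.
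\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $[\omega^+]\neq0$ & $[\omega^+]\neq0$ & $[\omega^+]=0$ & $[\omega^+]=[\omega^-]=0$ & $[\omega^+]=[\omega^-]=0$\\
 & $[\omega^-]\neq0$ & $[\omega^-]=0$ & $[\omega^-]\neq0$ & $\Hel(X)\neq0$ & $\Hel(X)=0$\\
\hline\hline
$d(\Res^1_0)$ & $0$ & $0$ & $\C\omega^+$ & $0$ & $\C\omega^+$\\
\hline
$\dim\Res^1_0$ & $b_1-1$ & $b_1$ & $b_1$ & $b_1$ & $b_1+1$\\
\hline
$d(\Res^1)$ & $0$ & $0$ & $\C\omega^+$ & $\C\omega^+$ & $\C\omega^+$\\
\hline
$\dim\Res^1$ & $b_1$ & $b_1$ & $b_1+1$ & $b_1+1$ & $b_1+1$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\subsection{The method and earlier work}

Call a $1$-form $u$ \emph{normalised} if $u(X)$ is constant. We show that every form in $\D^1_\pm$, closed or not, differs by an exact form from a unique normalised one. This yields an isomorphism
\begin{equation}\label{eq:iso}
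\Res^1\cong\{v\in\D^1_+\mid dv\in\C\omega^+\}\big/\,d\D^0_+,
\end{equation}
under which $\iota_X$ becomes the functional $v\mapsto\int_\M v\wedge\omega^-$. The table is then read off from de Rham theory.

The proof in \cite[Sections 2 and 3]{CP25} works with resolvents and spectral projectors on forms of all degrees. It first determines the generalised resonant spaces on functions, on $3$-forms and on $2$-forms in $\ker\iota_X$. This step uses the classification of resonant $3$-forms from \cite{BL07,GGHW25} and the duality between generalised resonant and coresonant forms. The image of $d$ on $\Res^1_0$, its kernel, and the passage from $\Res^1_0$ to $\Res^1$ are then handled by three separate case analyses.

Here the normal form replaces the study of other degrees. Its uniqueness shows that $u(X)$ is constant for resonant $u$, and normalising a \emph{test form} for the reversed flow shows that $du\in\C\omega^+$. Thus we need no resolvent on forms of positive degree, no semisimplicity statement and no duality of resonant spaces. Since $\Res^1$ is computed first, the cases only record where one linear functional vanishes. We quote two results about the flow, both concerning functions: the meromorphic continuation of the scalar resolvent, on which \cite{CP25} also relies, and the classical theorem of Bowen--Ruelle on time averages.

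Several ingredients are borrowed. Correcting a closed form by an exact one built from the scalar resolvent is an idea of \cite{DZ17}, and such corrections are also used in \cite{CP20,CP25}. The link between the residue at zero and time averages is known \cite{BL07,GGHW25}, and the resulting identity \eqref{eq:inverse} is essentially in \cite{CP25}; we include a direct proof. Dang--Rivi\`ere \cite{DR20} showed that generalised resonant forms compute de Rham cohomology when the condition $\iota_Xu=0$ is not imposed. This suggests starting with $\Res^1$, although we do not use their theorem.

\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} states the background results.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main}.
\item Section \ref{sec:nontransitive}, which is not needed for Theorem \ref{thm:main}, computes $\dim\Res^1_0$ without transitivity.
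\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomology and the pairing}\label{ssec:forms}

The complexes $(\D^\bullet_\pm,d)$ compute $H^\bullet(\M)=H^\bullet(\M;\C)$, as in \cite[Lemma 2.1]{DZ17}. Indeed, let $\mathcal P$ and $G$ be the harmonic projector and the Green operator of a Riemannian metric. Then $\mathcal P$ kills exact forms, every closed $u$ equals $\mathcal Pu+d(d^*Gu)$, and the pseudodifferential operator $d^*G$ does not enlarge wavefront sets.

As $E_u^*\cap E_s^*$ is the zero section, the wedge product of an element of $\D^\bullet_+$ with an element of $\D^\bullet_-$ is defined. It is sequentially continuous in each factor, and smooth forms are sequentially dense in $\D^\bullet_\pm$ \cite[\S8.2]{Hor90}. Hence the Leibniz rules for $d$ and $\iota_X$ remain valid. For $v\in\D^1_\pm$ and $w\in\D^2_\mp$, put $\langle v,w\rangle:=\int_\M v\wedge w$. If also $f\in\D^0_\pm$ and $u\in\D^1_\mp$, Stokes' theorem gives
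\begin{equation}\label{eq:stokes}
\langle v,du\rangle=\langle u,dv\rangle,\qquad\quad \langle df,w\rangle=0\quad\text{if }dw=0.
\end{equation}
Since $\iota_X$ is injective on $3$-forms, we also have
\begin{equation}\label{eq:horizontal}
\langle v,w\rangle=0\quad\text{if }\iota_Xv=0\text{ and }\iota_Xw=0.
\end{equation}

\subsection{The resolvent on functions}\label{ssec:resolvent}

For $f\in C^\infty(\M)$ and $\operatorname{Re}s>0$, set
\[
R(s)f:=\int_0^\infty e^{-st}f\circ\varphi_{-t}\,dt,\qquad\text{so that}\qquad (X+s)R(s)f=R(s)(X+s)f=f.
\]
The following holds for every Anosov flow; see \cite{FS11}, \cite[Proposition 3.3]{DZ16} and the summary in \cite[\S2.3]{DZ17}. The family $R(s):C^\infty(\M)\to\D'(\M)$ continues meromorphically to $\C$. Let $\Pi$ and $R_0$ be the coefficients of $s^{-1}$ and $s^0$ in its Laurent series at zero. Then the Schwartz kernel of $\Pi$ has wavefront set in $E_u^*\times E_s^*$, and $R_0$ extends to a sequentially continuous operator on $\D^0_+$.

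\subsection{SRB measures}

For a transitive Anosov flow, Bowen--Ruelle \cite[Section 5]{BR75} proved that there are invariant probability measures $\Omega^\pm$, the SRB measures, such that for every continuous $f$
\begin{equation}\label{eq:BR}
A^\pm_Tf:=\frac1T\int_0^Tf\circ\varphi_{\pm t}\,dt\ \longrightarrow\ \int_\M f\,\Omega^\pm\qquad\text{Lebesgue almost everywhere as }T\to\infty.
\end{equation}

\section{Transitive Anosov flows}\label{sec:proof}

In this section the flow is transitive. Note that replacing $X$ by $-X$ exchanges $\D^\bullet_+$ with $\D^\bullet_-$ and $\Omega^+$ with $\Omega^-$.

\subsection{Normalised $1$-forms}\label{ssec:normal}

We begin by inverting $X$ on functions.

\begin{prop}\label{prop:inverse}
We have $\Omega^\pm\in\D^3_\pm$, and for all $f\in\D^0_+$
\begin{equation}\label{eq:inverse}
XR_0f=R_0Xf=f-\int_\M f\,\Omega^-.
\end{equation}
\end{prop}

\begin{proof}
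Let $f$ be smooth. Integration by parts, \eqref{eq:BR} and dominated convergence give
\[
sR(s)f=\int_0^\infty re^{-r}A^-_{r/s}f\,dr\ \longrightarrow\ \int_\M f\,\Omega^-\qquad\text{in }L^1(\M)\text{ as }s\downarrow0.
\]
Hence $\Pi f=\int_\M f\,\Omega^-$. The kernel of $\Pi$ is thus $1\otimes\Omega^-$, so $\WF(\Omega^-)\subset E_s^*$; reversing the flow, $\WF(\Omega^+)\subset E_u^*$. The coefficients of $s^0$ in $(X+s)R(s)f=R(s)(X+s)f=f$ give \eqref{eq:inverse} for smooth $f$, and the general case follows by density.
\end{proof}

We may therefore pair $\omega^\mp$ with any $v\in\D^1_\pm$, and expanding $\iota_X(v\wedge\Omega^\mp)=0$ gives
\begin{equation}\label{eq:mean}
\langle v,\omega^\mp\rangle=\int_\M v(X)\,\Omega^\mp.
\end{equation}

\begin{Remark}
By \eqref{eq:mean} and \eqref{eq:stokes} the two integrals in \eqref{eq:helicity} are equal, so neither depends on the choice of primitive. Also, integrating \eqref{eq:inverse} against an invariant probability measure $\mu\in\D^3_-$ gives $\mu=\Omega^-$, and likewise for $\Omega^+$. So \eqref{eq:BR} agrees with the definition of the SRB measures by their wavefront sets, which is the one used in \cite{CP25}.
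\end{Remark}

\begin{lemma}[Normal form]\label{lemma:normal}
For every $v\in\D^1_\pm$, the set $v+d\D^0_\pm$ contains exactly one normalised form $N^\pm v$. Its value on $X$ is $\langle v,\omega^\mp\rangle$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $v\in\D^1_+$. By \eqref{eq:inverse} and \eqref{eq:mean}, the form
\[
N^+v:=v-dR_0\big(v(X)\big)
\]
takes the constant value $\langle v,\omega^-\rangle$ on $X$. For uniqueness, suppose that $f\in\D^0_+$ and that $Xf$ is constant. By \eqref{eq:mean} and \eqref{eq:stokes} this constant is $\langle df,\omega^-\rangle=0$. Then $f$ is constant by \eqref{eq:inverse}, so $df=0$.
\end{proof}

\subsection{Characterisation of $\Res^1$}

The next lemma, together with Lemma \ref{lemma:normal}, proves \eqref{eq:iso}.

\begin{lemma}\label{lemma:res}
A form $u\in\D^1_+$ belongs to $\Res^1$ if and only if it is normalised and $du\in\C\omega^+$.
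\end{lemma}

\begin{proof}
The two conditions imply $\Lie_Xu=d\iota_Xu+\iota_Xdu=0$. Conversely, let $\Lie_Xu=0$. The form $d\iota_Xu=-\iota_Xdu$ is exact and annihilates $X$, so it vanishes by the uniqueness in Lemma \ref{lemma:normal}. Thus $u$ is normalised and $\iota_Xdu=0$.

Fix a smooth $1$-form $\alpha$ with $\alpha(X)=1$. For any smooth $1$-form $\beta$, the form $N^-\beta-\langle\beta,\omega^+\rangle\alpha$ annihilates $X$ by Lemma \ref{lemma:normal}. Using \eqref{eq:stokes} and then \eqref{eq:horizontal}, we obtain
\[
\langle\beta,du\rangle=\langle N^-\beta,du\rangle=\langle\beta,\omega^+\rangle\langle\alpha,du\rangle.
\]
As $\beta$ is arbitrary, $du=\langle\alpha,du\rangle\,\omega^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\Res^1$]
By Lemma \ref{lemma:res}, the closed resonant forms are the closed normalised forms in $\D^1_+$. By Lemma \ref{lemma:normal}, each cohomology class contains exactly one of these. Hence $u\mapsto[u]$ is an isomorphism $\Res^1\cap\ker d\to H^1(\M)$.

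Next, $d(\Res^1)\subset\C\omega^+$. If $[\omega^+]\neq0$, this forces $d(\Res^1)=0$, and $\dim\Res^1=b_1$. If $\omega^+=d\tau^+$, then $N^+\tau^+$ is a resonant primitive of $\omega^+$, so $d(\Res^1)=\C\omega^+$ and $\dim\Res^1=b_1+1$. This proves the last two rows.
\end{proof}

\subsection{Characterisation of $\Res^1_0$}

Resonant forms are normalised, so by \eqref{eq:mean} the space $\Res^1_0$ is the kernel of the functional
\[
\Res^1\ni u\mapsto u(X)=\langle u,\omega^-\rangle\in\C.
\]

\begin{proof}[Proof of Theorem \ref{thm:main} for $\Res^1_0$]
Suppose that $[\omega^-]\neq0$. By Poincar\'e duality there is a smooth closed $1$-form $\eta$ with $\langle\eta,\omega^-\rangle=1$. Then $\Res^1=\Res^1_0\oplus\,\C N^+\eta$, and $N^+\eta$ is closed. So $\Res^1_0$ has codimension one in $\Res^1$ and has the same image under $d$. This gives the first and third columns.

Suppose now that $\omega^-=d\tau^-$. For $u\in\Res^1$ write $du=a\omega^+$. By \eqref{eq:stokes},
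\[
u(X)=\langle\tau^-,du\rangle=a\langle\tau^-,\omega^+\rangle.
\]
If $[\omega^+]\neq0$ then $a=0$, and otherwise the right-hand side is $a\Hel(X)$. Therefore $\Res^1_0=\Res^1$ in the second and fifth columns, while $\Res^1_0=\Res^1\cap\ker d$ in the fourth. This completes the proof.
\end{proof}

\section{Non-transitive Anosov flows}\label{sec:nontransitive}

An analogue of Theorem \ref{thm:main} for non-transitive flows is anticipated in \cite[\S1.1]{CP25}. For $\dim\Res^1_0$, the argument above gives it as a single formula.

Let the flow have $n_+$ attractors and $n_-$ repellers. By \cite[Section 5]{BR75}, these carry invariant probability measures $\Omega^\pm_j$, $1\le j\le n_\pm$, and \eqref{eq:BR} holds with limit $\sum_j\chi^\pm_j\int_\M f\,\Omega^\pm_j$. For each sign, the $\chi_j^\pm$ are the indicator functions of disjoint invariant sets of positive volume whose union has full volume. Let $W^\pm$ be the $n_\pm$-dimensional span of the closed forms $\iota_X\Omega^\pm_j$, and let $W^\pm_0\subset W^\pm$ be the subspace of exact forms. Put $k_\pm:=\dim W_0^\pm$, and let $h$ be the rank of the bilinear form $(d\tau^+,d\tau^-)\mapsto\langle\tau^+,d\tau^-\rangle$ on $W_0^+\times W_0^-$.

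\begin{prop}
For every Anosov flow on $\M$ we have $W^\pm\subset\D^2_\pm$, so that $h$ is well defined, and
\[
\dim\Res^1_0=b_1-1+k_++k_--h.
\]
\end{prop}

\begin{proof}
The limit computed in Proposition \ref{prop:inverse} now shows that $\Pi$ has kernel $\sum_j\chi^-_j\otimes\Omega^-_j$. Both families are linearly independent, so they span the ranges of $\Pi$ and of its transpose. Hence $\chi_j^-\in\D^0_+$ and $\Omega_j^-\in\D^3_-$ by \S\ref{ssec:resolvent}. As before, $XR_0=R_0X=\mathrm{Id}-\Pi$ on $\D^0_+$. So on this space the kernel of $X$ is spanned by the $\chi^-_j$, and its range consists of the $f$ with $\int_\M f\,\Omega^-_j=0$ for all $j$. Applying this to $\pm X$, we get $W^\pm\subset\D^2_\pm$ and, for $v\in\D^1_\pm$,
\begin{equation}\label{eq:general}
v+d\D^0_\pm\ \text{ meets }\ \ker\iota_X\quad\Longleftrightarrow\quad\langle v,W^\mp\rangle=0.
\end{equation}
If $u\in\Res^1_0$, then $\iota_Xdu=0$. By \eqref{eq:general}, \eqref{eq:stokes} and \eqref{eq:horizontal}, we have $\langle\beta,du\rangle=0$ for every smooth $\beta$ with $\langle\beta,W^+\rangle=0$, and so $du\in W^+$. Conversely, if $u\in\D^1_+$ satisfies $u(X)=0$ and $du\in W^+$, then $u\in\Res^1_0$.

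The space $V:=\{v\in\D^1_+\mid dv\in W^+\}/d\D^0_+$ has dimension $b_1+k_+$. The kernel of the natural map $\Res^1_0\to V$ is spanned by the $d\chi^-_j$ and has dimension $n_--1$. By \eqref{eq:general}, its image is the annihilator of $W^-$. An element of $W^-$ annihilates $V$ precisely when it is exact (test against closed forms) and orthogonal to $W_0^+$ for the bilinear form above. The pairing on $V\times W^-$ therefore has rank $n_--(k_--h)$, and
\[
\dim\Res^1_0=(n_--1)+(b_1+k_+)-(n_--k_-+h)=b_1-1+k_++k_--h.\qedhere
\]
\end{proof}

\end{document}
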